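# A short proof of the exact rate of the maximum likelihood scale estimate in Gaussian process interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karvonen, Wynne, Tronarp, Oates and Särkkä determined, up to logarithmic factors, the rate of the maximum likelihood scale estimate for a Sobolev kernel and a deterministic function of exact smoothness. We give a self-contained proof of about a page, based on Plancherel's theorem and Taylor series. It also gives the exact rate, under weaker hypotheses. The same method proves their "slow overconfidence" bounds without logarithms. The pointwise bound needs a restriction at low smoothness, and we determine exactly when.

## 1. Setting and results

Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and let $\hat u$ be the unitary Fourier transform. Write $\|u\|$ for the $L^2(\mathbb R^d)$ norm and $\|u\|_\gamma=\|\langle\xi\rangle^\gamma\hat u\|$ for the norm of $H^\gamma=H^\gamma(\mathbb R^d)$. For $\gamma>d/2$ we use continuous representatives.

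Let $\Omega\subset\mathbb R^d$ be bounded and measurable, with nonempty interior. Let $K$ be a *Sobolev kernel of order* $\alpha>d/2$ on $\Omega$. This means that $K$ is strictly positive definite, its reproducing kernel Hilbert space consists of the restrictions to $\Omega$ of real $H^\alpha$ functions, and its norm $\|\cdot\|_K$ is equivalent to the restriction norm.

A design $X=X_N=\{x_1,\dots,x_N\}\subset\Omega$ has fill distance and separation radius
$$h=\sup_{x\in\Omega}\operatorname{dist}(x,X),\qquad q=\tfrac12\min_{i\ne j}|x_i-x_j|.$$
The designs need not be nested. We assume they are *quasi-uniform*, that is, $h\lesssim q$. Comparing volumes gives $h\asymp q\asymp N^{-1/d}$. Asymptotic inequalities are for large $N$, with constants independent of $N$.

The Gaussian process conditional mean $s$ is the interpolant of $f$ on $X$ with least $K$-norm. With $f_X=(f(x_i))_i$ and $K_X=(K(x_i,x_j))_{i,j}$, the maximum likelihood estimate of $\sigma$ in the model $\mathrm{GP}(0,\sigma^2K)$ is
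$$\sigma_{\rm ML}=(f_X^{\mathsf T}K_X^{-1}f_X/N)^{1/2}=N^{-1/2}\|s\|_K .$$

As in [1], the function $f$ has *exact smoothness* $\beta$:

> **(A)** $d/2<\beta\le\alpha$, the function $f:\mathbb R^d\to\mathbb R$ is continuous with compact support in $\operatorname{int}\Omega$, and $|\hat f(\xi)|\asymp|\xi|^{-\beta-d/2}$ for large $|\xi|$.

### Previous results

The main theorem of [1] on maximum likelihood (Theorem 4.9) states that
$$N^{(\alpha-\beta)/d-1/2}(\log N)^{(1-\alpha/\beta)/2}\lesssim\sigma_{\rm ML}\lesssim N^{(\alpha-\beta)/d-1/2}(\log N)^{1/2}.\tag{1}$$
It assumes (A), that $\lfloor\beta\rfloor>d/2$, and that $\Omega$ is a connected Lipschitz set with an interior cone condition. Its proof combines:

- the band-limited interpolation theorem and an operator interpolation lemma of Narcowich, Ward and Wendland [2];
- the fractional sampling inequality of Wendland and Rieger [3];
- a convolution argument of van der Vaart and van Zanten [4], using a cutoff with subexponential Fourier decay;
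- control of all constants as the Sobolev index varies, so that the index $\beta-1/\log N$ can be used.

The authors suggest that the logarithms may be removable.

Later work addresses related questions. Karvonen [5] treats smoothness estimation for self-similar functions. Petit [6] treats a periodic model with equispaced points. Karvonen and Bachoc [7] find the rate of $\mathbb E\sigma_{\rm ML}^2$ when $f$ is a Gaussian process. Avesani, Ling, Marchetti and Wenzel [8, Theorems 3.3 and 3.6] relate the growth of $\|s\|_K$ on nested designs to Sobolev smoothness, using sampling and Bernstein inequalities. Their inverse theorem gives lower bounds only along a subsequence, with an arbitrarily small loss in the exponent. I know of no simpler proof of (1) than the original, and of no removal of the logarithms in this setting.

### What is new

**Theorem 1.** *Under (A),*
$$\sigma_{\rm ML}\asymp\begin{cases}N^{(\alpha-\beta)/d-1/2},&\alpha>\beta,\\ N^{-1/2}(\log N)^{1/2},&\alpha=\beta.\end{cases}$$

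This implies (1). It needs neither $\lfloor\beta\rfloor>d/2$ nor any regularity of $\partial\Omega$. The entire proof is Section 2, and it uses none of the four ingredients above.

The application in [1] concerns credible intervals. Let $I(g)=\int_\Omega g\,\omega$, with a positive, bounded, measurable weight $\omega$. At unit scale, the conditional standard deviations of a function value and of the integral are the worst-case errors
$$P(x)=\sup|g(x)|,\qquad P_I=\sup|I(g)|,$$
where both suprema are over $\|g\|_K\le1$ with $g|_X=0$. The *standard scores* are
$$Z(x)=\frac{|f(x)-s(x)|}{\sigma_{\rm ML}P(x)},\qquad Z_I=\frac{|I(f-s)|}{\sigma_{\rm ML}P_I},$$
with $Z=1$ on $X$. Theorem 4.10 of [1] asserts that $Z_I$, and $Z(x)$ for each fixed $x$, are $O(N^{1/2}(\log N)^{\alpha/(2\beta)})$.

**Theorem 2.** *Assume (A) and the interior cone condition: each point of $\Omega$ is the vertex of a cone in $\Omega$ of fixed angle and radius. Then:*

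1. *$Z_I\lesssim N^{1/2}$.*
2. *For each $c>0$, $Z(x)\lesssim N^{1/2}$ uniformly over $x\in\Omega$ with $\operatorname{dist}(x,X)\ge ch$.*
3. *If $\beta>d/2+1$, or if $\alpha=\beta<d/2+1$, then $\sup_{x\in\Omega}Z(x)\lesssim N^{1/2}$.*

The parameter restriction in part 3 is necessary, even for a fixed point.

**Proposition 3.** *Suppose $\alpha\ge\beta>d/2$ are not covered by part 3, and let $x\in\operatorname{int}\Omega$. There is an $f$ satisfying (A) for which $Z(x)$ exceeds any prescribed sequence, for suitable quasi-uniform designs that all avoid $x$.*

Thus the pointwise half of [1, Theorem 4.10] is false as stated for these parameters, for example $d=1$, $\beta=1$, $\alpha=2$. For all other parameters, Theorem 2 strengthens it.

## 2. Proof of Theorem 1

Write $u=u_{\le R}+u_{>R}$, where the two parts are obtained by restricting $\hat u$ to $|\xi|\le R$ and to $|\xi|>R$.

**Lemma.** *Let $t>0$, $R=1/(3dt)$ and $u^*(x)=\sup_{|y|\le t}|u(x+y)|$.*

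*(a) If $v\in L^2$ and $\hat v$ is supported in $[-R,R]^d$, then*
$$\Big\|\sup_{|y|\le t}|v(\cdot+y)-v|\Big\|\le\tfrac12\|v\|.$$

*(b) If $\gamma>d/2$, $w\in H^\gamma$ and $w=w_{>R}$, then $\|w^*\|\le C_{d,\gamma}R^{-\gamma}\|w\|_\gamma$.*

*Proof.* (a) The function $v$ is entire, so the supremum is at most $\sum_{k\ne0}t^{|k|}|\partial^kv|/k!$, summed over multi-indices. By Plancherel, $\|\partial^kv\|\le R^{|k|}\|v\|$. The sum therefore has norm at most $(e^{dtR}-1)\|v\|$, and $e^{1/3}-1<\frac12$.

(b) Write $w=\sum_{n\in\mathbb Z^d}w_n$, where $\hat w_n$ is the restriction of $\hat w$ to $R(n+[0,1)^d)$. The series converges uniformly because $\hat w\in L^1$. Part (a), applied to $e^{-iRn\cdot x}w_n$, gives $\|w_n^*\|\le\frac32\|w_n\|$. On the support of $\hat w_n$ we have $|\xi|\ge R$, and hence $\langle n\rangle\lesssim|\xi|/R$. By Cauchy–Schwarz,
$$\|w^*\|\le\tfrac32\Big(\sum_n\langle n\rangle^{-2\gamma}\Big)^{1/2}\Big(\sum_n\langle n\rangle^{2\gamma}\|w_n\|^2\Big)^{1/2}\lesssim R^{-\gamma}\|w\|_\gamma.\qquad\square$$

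Take $t=h$, so that $R\asymp N^{1/d}$, and put
$$M=\inf\{\|g\|_\alpha: g\in H^\alpha,\ g|_X=f|_X\},\qquad F(r)=\|f_{\le r}\|_\alpha .$$
Norm equivalence gives $\sigma_{\rm ML}\asymp N^{-1/2}M$. Integrating (A) in polar coordinates gives, for large $r$ and fixed $\gamma<\beta$,
$$F(r)\asymp\begin{cases}r^{\alpha-\beta},&\alpha>\beta,\\(\log r)^{1/2},&\alpha=\beta,\end{cases}\qquad\quad\|f_{>r}\|_\gamma\lesssim r^{\gamma-\beta}.\tag{2}$$
So it suffices to prove $M\asymp F(R)$. Note that $r^{\alpha-\beta}\lesssim F(r)$ in both cases. Also, Lemma (b) with any fixed $\gamma\in(d/2,\beta)$ gives
$$\|(f_{>R})^*\|\lesssim R^{-\beta}.\tag{3}$$

### Upper bound: correct $f_{\le R}$ by bumps

Fix a smooth $\varphi$ supported in the open unit ball, with $0\le\varphi\le1$ and $\varphi(y)=1$ for $|y|\le\frac12$. For $\rho\le\min(q,1)$,
$$\Big\|\sum_jc_j\,\varphi\Big(\frac{\cdot-x_j}{\rho}\Big)\Big\|_\alpha\lesssim\rho^{-\alpha}\Big(\rho^d\sum_jc_j^2\Big)^{1/2}.\tag{4}$$
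For integer orders this follows by scaling, since the supports are disjoint. For other orders, use Hölder's inequality $\|u\|_\alpha\le\|u\|^{1-\alpha/m}\|u\|_m^{\alpha/m}$ with an integer $m>\alpha$.

Take $\rho=\min(q,h)$ and $c_j=f_{>R}(x_j)$. Adding the sum in (4) to $f_{\le R}$ gives an interpolant of $f$. Since $|c_j|\le(f_{>R})^*$ on the disjoint balls $B(x_j,\rho)$, (3) gives $\rho^d\sum_jc_j^2\lesssim R^{-2\beta}$. Therefore
$$M\lesssim F(R)+R^{\alpha-\beta}\lesssim F(R).$$

### Lower bound: interpolation nearly preserves low frequencies

Let $g\in H^\alpha$ interpolate $f$. Fix $\chi\in C_c^\infty(\operatorname{int}\Omega)$ equal to $1$ on $\operatorname{supp}f$. Then $\chi g$ also interpolates $f$. Moreover $\|\chi g\|_\alpha\lesssim\|g\|_\alpha$, by Young's inequality and $\langle\xi\rangle\le\sqrt2\langle\zeta\rangle\langle\xi-\zeta\rangle$. So we may assume that $g$ vanishes outside $\Omega$.

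Put $u=f-g$, $v=u_{\le R}$ and $w=u_{>R}$. The function $u$ vanishes on $X$ and outside $\Omega$. Hence for every $x\in\mathbb R^d$ there is a $y$ with $|y|\le h$ and $u(x+y)=0$. For this $y$,
$$|v(x)|\le|v(x+y)-v(x)|+w^*(x).$$
Lemma (a) now gives $\|v\|\le\frac12\|v\|+\|w^*\|$. By (3), and Lemma (b) applied to $g_{>R}$ with $\gamma=\alpha$,
$$\|v\|\le2\|w^*\|\lesssim R^{-\beta}+R^{-\alpha}\|g\|_\alpha .$$

Let $r=\varepsilon R$ with $0<\varepsilon\le1$. Since $f_{\le r}=g_{\le r}+v_{\le r}$ and $r^{\alpha-\beta}\lesssim F(r)$, for large $r$ we get
$$F(r)\le\|g\|_\alpha+(2r)^\alpha\|v\|\le C\|g\|_\alpha+C\varepsilon^\beta F(r),$$
where $C$ is independent of $\varepsilon$, $g$ and $N$. Fix $\varepsilon$ with $C\varepsilon^\beta\le\frac12$. Then $\|g\|_\alpha\gtrsim F(\varepsilon R)\asymp F(R)$ by (2). This proves Theorem 1. $\blacksquare$

**Remark.** The proof uses the decay of $\hat f$ only through (2). The conclusion also survives adding any $H^\alpha$ function to $f$, whatever its support, because this changes $M$ by $O(1)$ while $M\to\infty$.

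## 3. Proof of Theorem 2

Extend $s$ to $g\in H^\alpha$ with $\|g\|_\alpha\lesssim M$, and put $u=f-g$. We need to estimate $u$ up to the boundary of $\Omega$, which is where the cone condition enters.

Fix an integer $m>\alpha$. There is an $A\ge1$ such that
$$\tau\sup_{|y|\le2\tau}|\nabla p(y)|\le A\sup_\Gamma|p|\tag{5}$$
for every polynomial $p$ of degree less than $m$ and every cone $\Gamma$ with vertex $0$, radius $\tau$ and the given angle. For one cone this follows from finite dimensionality. Rotation and scaling give the rest.

We now use the Lemma with $t=4Ah$ and $R=1/(3dt)\asymp h^{-1}$. Put $v=u_{\le R}$, $w=u_{>R}$ and $\eta=h^\alpha M$. By Theorem 1, $R^{-\beta}\lesssim\eta$. Estimating $f$ by (A) and $g$ by its $H^\alpha$ norm, we obtain, for fixed $\gamma<\beta$,
$$\begin{aligned}\|v\|_m&\lesssim R^{m-\beta}+R^{m-\alpha}M\lesssim R^m\eta,\\ \|w\|_\gamma&\lesssim R^{\gamma-\beta}+R^{\gamma-\alpha}M\lesssim R^\gamma\eta.\end{aligned}\tag{6}$$
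In particular, $\|\partial^kv\|\lesssim R^{|k|}\eta$ uniformly over $|k|\ge m$, and $\|w^*\|\lesssim\eta$ by Lemma (b).

### A local estimate

For $x\in\Omega$, write $u(x+y)=p(y)+e_x(y)$, where
$$e_x(y)=\sum_{|k|\ge m}\frac{\partial^kv(x)}{k!}y^k+w(x+y)-w(x)\tag{7}$$
and $p$ is a polynomial of degree less than $m$ with $p(0)=u(x)$. Put
$$E(x)=\sup_{|y|\le t}|e_x(y)|,\qquad L=\sup_{|y|\le t}|\nabla p(y)|.$$
Since $u$ vanishes on $X$, we have $|p(x_j-x)|\le E(x)$ whenever $|x_j-x|\le t$.

For large $N$ there is a cone $\Gamma$ of radius $2Ah$ with $x+\Gamma\subset\Omega$. Each point of $\Gamma$ is within $h$ of some $x_j-x$, and then $|x_j-x|\le t$. By (5),
$$2hL\le\sup_\Gamma|p|\le E(x)+hL,$$
so $hL\le E(x)$. Let $z$ be a node nearest to $x$ and $\delta=|x-z|\le h$. Then
$$|u(x)|\le\delta L+|p(z-x)|\le(\delta/h)E(x)+|e_x(z-x)|\le2E(x).\tag{8}$$

### Part 1

By (6)–(8),
$$|I(u)|\lesssim\|u\|_{L^2(\Omega)}\lesssim\sum_{|k|\ge m}\frac{t^{|k|}}{k!}\|\partial^kv\|+\|w^*\|\lesssim h^\alpha M.$$
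For $0<\kappa\le1$, the function $\psi=1-\sum_j\varphi((\cdot-x_j)/(\kappa q))$ vanishes on $X$. The bumps occupy a set of measure $O(\kappa^d)$ and $\omega$ is bounded, so $I(\psi)\ge I(1)/2>0$ for a small fixed $\kappa$. By (4), $\|\psi\|_K\lesssim h^{-\alpha}$. Hence $P_I\gtrsim h^\alpha$. Since $\sigma_{\rm ML}\asymp N^{-1/2}M$, we conclude that $Z_I\lesssim N^{1/2}$.

### Parts 2 and 3

Put $a=\alpha-d/2$ and $b=\beta-d/2$, and assume $\delta>0$. It suffices to show $|u(x)|\lesssim MP(x)$.

Let $\theta\in\{0,1\}$ with $\theta<b$, and choose $\gamma\in(\theta+d/2,\beta)$. Fourier inversion, Cauchy–Schwarz and (6) give
$$|\partial^kv(x)|\lesssim R^{|k|+d/2}\eta\quad(|k|\ge m),$$
$$|w(x+y)-w(x)|\lesssim|y|^\theta\int|\xi|^\theta|\hat w|\,d\xi\lesssim(|y|R)^\theta R^{d/2}\eta .$$
Thus $|e_x(y)|\lesssim(|y|/h)^\theta h^aM$ for $|y|\le t$, and (8) yields
$$|u(x)|\lesssim(\delta/h)^\theta h^aM.\tag{9}$$
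The bump $\varphi((\cdot-x)/\delta)$ vanishes on $X$ and has norm $O(\delta^{-a})$, as in (4). Therefore
$$P(x)\gtrsim\delta^a.\tag{10}$$
Part 2 follows from (10) and (9) with $\theta=0$.

Suppose $b>1$, and let $\rho=\min(q,h)$. By part 2 we may assume $\delta<\rho/2$. With $\nu=(x-z)/\delta$, the function
$$y\mapsto\frac{\nu\cdot(y-z)}{\rho}\,\varphi\Big(\frac{y-z}{\rho}\Big)$$
vanishes on $X$, equals $\delta/\rho$ at $x$, and has norm $O(\rho^{-a})$. So $P(x)\gtrsim(\delta/h)h^a$, which matches (9) with $\theta=1$.

Finally, suppose $a=b<1$. By (A), Cauchy–Schwarz and (10),
$$|u(x)|=|u(x)-u(z)|\lesssim\int\min(1,\delta|\xi|)\,(|\hat f|+|\hat g|)\,d\xi\lesssim\delta^a(1+M)\lesssim MP(x).\qquad\blacksquare$$

## 4. Proof of Proposition 3

Take $x=0$, and keep the notation $a,b$. The remaining cases are $b<\min(a,1)$ and $b=1\le a$. Put
$$\Delta(z)=\sup_{\|g\|_K\le1}|g(0)-g(z)|\lesssim\Big(\int\min(1,|z||\xi|)^2\langle\xi\rangle^{-2\alpha}d\xi\Big)^{1/2}.$$
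As $z\to0$, this is $o(|z|^b)$ in the first case and $O(|z|\log^{1/2}(1/|z|))$ in the second.

**The function.** Define a real function $G$ by
$$\hat G(\xi)=\langle\xi\rangle^{-b-d}\big(1+i\xi_1/\langle\xi\rangle\big),$$
and let $D(\tau)=G(0)-G(\tau,0,\dots,0)$. With $c=2(2\pi)^{-d/2}$ and small $\tau>0$,
$$D(\tau)+D(-\tau)=c\int(1-\cos\tau\xi_1)\langle\xi\rangle^{-b-d}d\xi\gtrsim\tau^b,$$
as one sees by restricting to $\frac12\le\tau|\xi|\le1$. If $b=1$, then also
$$D(\tau)-D(-\tau)=c\int\xi_1\sin(\tau\xi_1)\langle\xi\rangle^{-d-2}d\xi\gtrsim\tau\log(1/\tau).$$
Indeed, $\xi_1\sin(\tau\xi_1)\ge\tau\xi_1^2/2$ for $|\xi|\le1/\tau$, and the rest of the integral is $O(\tau)$.

Let $f=\chi G$, where $\chi\in C_c^\infty(\operatorname{int}\Omega)$ equals $1$ near $0$. In both cases,
$$\limsup_{z\to0}\frac{|f(0)-f(z)|}{\Delta(z)}=\infty.\tag{11}$$
The ratio $\hat G(\xi-\zeta)/\hat G(\xi)$ is $O(\langle\zeta\rangle^{b+d})$ and tends to $1$ as $|\xi|\to\infty$. Dominated convergence in $\hat f=(2\pi)^{-d/2}\hat\chi*\hat G$ gives $\hat f(\xi)/\hat G(\xi)\to\chi(0)=1$. So $f$ satisfies (A).

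**The designs.** Start with any quasi-uniform sequence. In each design, move a node nearest to $0$ to a point $z\in\Omega$ with $0<|z|\le q/2$. All other nodes are at distance at least $q$ from $0$. Hence the new sequence is quasi-uniform and avoids $0$, however the points $z$ are chosen.

Since $z$ is a node, $P(0)\le\Delta(z)$ and $|s(0)-f(z)|\le\|s\|_K\Delta(z)$. Therefore
$$Z(0)\ge N^{1/2}\left(\frac{|f(0)-f(z)|}{\|s\|_K\,\Delta(z)}-1\right).$$
For fixed $N$, the norm $\|s\|_K$ has a finite positive limit as $z\to0$, because $K_X$ tends to an invertible kernel matrix and $f(0)>0$. By (11), we can choose $z$ to make $Z(0)$ as large as we please. $\blacksquare$

The step that fails in [1] is the last assertion of Theorem 4.4, that $P(x)\asymp h^a$ for every $x\notin\bigcup_NX_N$. Quasi-uniformity does not keep the nodes away from $x$. That assertion plays no role in (1).

## Credit for the tools

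The Taylor series argument in Lemma (a) is classical in nonharmonic Fourier analysis; see Duffin and Schaeffer [9]. Local maximal and oscillation functions are standard in irregular sampling [10], and related Besov space inequalities appear in [11]. Cutting off the interpolant and comparing frequencies is already part of the approach in [1, 4]. Bump functions and polynomial norming on cones are standard in scattered data approximation [12]. No result from these sources is assumed above.

The simplification comes from splitting $f-g$ at frequency comparable to $1/h$ and estimating the tails of $f$ and $g$ separately, each at its own smoothness. Theorem 1 then needs no prior error estimate for kernel interpolation, and no Sobolev index has to vary with $N$.
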